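\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\heta}{\hat\eta}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}

\title{Diffusivity of lattice gases by resistances and cutsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quastel and Valk\'o determined which lattice gases with local rates and Bernoulli invariant measures are
superdiffusive, and bounded the diffusivity from both sides. We give a short, self-contained proof of their
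theorem in all its cases. It rests on one flux identity and on the effective resistance of a box. The
$\log\log$ lower bound at an inflection point comes out as a Nash-Williams sum $\sum 1/(\ell\log\ell)$.
\end{abstract}

\maketitle

\section{Introduction}

A driven lattice gas on $\Z^d$ is a microscopic model for the noisy conservation law
\[
\partial_t\varrho+\nabla\cdot j(\varrho)=\Delta\varrho+\nabla\cdot\xi .
\]
The spreading of its equilibrium correlations at density $\rho$ is governed by the first nonlinear term in the
Taylor expansion of the flux $j$ at $\rho$. Suppose this term has degree $n$. Along the solution of the linear
equation, its spatially integrated time correlation decays like $t^{-(n-1)d/2}$. This suggests that the
diffusivity diverges exactly when random walk in dimension $(n-1)d$ is recurrent. There are three such cases,
$(d,n)=(1,2)$, $(2,2)$ and $(1,3)$. Mode coupling theory predicts for them the growth rates $t^{1/3}$,
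$(\log t)^{2/3}$ and $(\log t)^{1/2}$; see \cite{vBKS,QV}.

Quastel and Valk\'o \cite{QV} proved this classification for speed change models with Bernoulli invariant
measures. Their lower bounds extend those of Landim, Quastel, Salmhofer and Yau \cite{LQSY} for simple
exclusion. Much more is known for special models. For exclusion processes the predicted order was obtained in
\cite{BS,QVnote} when $d=1$. When $d=2$, Yau \cite{Yau} found the exponent for a nearest neighbour model at
density $1/2$, and Moulard \cite{Mou} recently found the exact asymptotics for jump laws with uniaxial
asymmetry. Two dimensional stochastic Burgers equations with a general nonlinearity are treated in \cite{CKM}.
These works do not cover rates that depend on the surrounding configuration, nor the case $(d,n)=(1,3)$. For
the general theorem we know of no proof other than the original one.

That proof inserts test functions into a variational formula for the resolvent. Most of the work goes into the
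antisymmetric part of the generator. It is split into many elementary operators, and these are reduced to a few
model operators by sector estimates, among them Varadhan's sector condition for mean zero exclusion. The model
operators are then estimated in Fourier space, after the exclusion rule has been removed.

The purpose of this article is to prove the same theorem without these steps. We regard the coefficients of the
resolvent as a potential on a network whose vertices are the finite subsets of $\Z^d$, taken modulo
translation. The diffusivity is comparable to the energy of this potential, up to an additive constant. The
resolvent equation says that a flux proportional to $j^{(n)}(\rho)$ leaves the $n$-point sets of small
diameter, and we estimate the energy needed to carry it. At an inflection point, for example, the flux from
diameter at most $\ell$ to larger diameters can be bounded using only sets of diameter $\ell+O(1)$. Those sets
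must then hold energy of order $1/(\ell\log\ell)$, and summing over $\ell$ gives the result.

\section{Model and main results}

Configurations are elements $\eta\in\{0,1\}^{\Z^d}$. Let $\tau_x$ translate functions of $\eta$, so that
$\tau_x\eta_z=\eta_{x+z}$. Let $\nabla_{x,z}f(\eta)=f(\eta^{x,z})-f(\eta)$, where $\eta^{x,z}$ is $\eta$ with
the values at $x$ and $z$ exchanged. The generator is
\[
Lf=\sum_{x,y}(\tau_xJ_y)\,\nabla_{x,x+y}f,\qquad J_y=r_y(\eta)\,\eta_0(1-\eta_y).
\]
The hypotheses on the rates $r_y\ge0$ are those of \cite{QV}.

\emph{Local evolution.} There is a box $\Lambda=\{-K,\dots,K\}^d$ such that $r_y=0$ unless
$y\in\Lambda\setminus\{0\}$, and $r_y$ depends only on the sites of $\Lambda\setminus\{0,y\}$. Sums over $y$
always run over $\Lambda\setminus\{0\}$.

\emph{Divergence condition.} There are local functions $g_1,\dots,g_d$ with
$\sum_yr_y(\eta_y-\eta_0)=\sum_k(g_k-\tau_{e_k}g_k)$.

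\emph{Coercivity.} The group $\Z^d$ is generated by those $y$ for which $r_y+\tau_yr_{-y}$, the sum of the
rates from $0$ to $y$ and from $y$ to $0$, is positive for every $\eta$.

The Bernoulli product measures are then invariant. With respect to each of them, the adjoint $L^*$ is obtained
from $L$ on replacing $J_y$ by
\[
J_y^*=r_y(\eta)\,\eta_y(1-\eta_0)
\]
(see the Appendix). Write $E_{\rho'}$ for expectation at density $\rho'$. We fix $\rho\in(0,1)$ and put
$E=E_\rho$ and $\chi=\rho(1-\rho)$. The covariance under $E$ is $\la f;g\ra$, and
$\lla f,g\rra=\sum_x\la\tau_xf;g\ra$.

The macroscopic flux is the polynomial
\[
j(\rho')=\sum_yy\,E_{\rho'}J_y=\sum_yy\,E_{\rho'}J^*_y .
\]
With $S(x,t)=\chi^{-1}\la e^{tL}\eta_x;\eta_0\ra$, the Laplace transformed diffusivity in direction $i$ is
\[
\hat D_{ii}(\lambda)=\lambda^2\int_0^\infty e^{-\lambda t}\sum_x\big(x_i-j_i'(\rho)t\big)^2S(x,t)\,dt .
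\]
Throughout, $c$ and $C$ are positive constants that may depend on the rates and on $\rho$, and may change from
line to line. The same goes for the constants in $O(\cdot)$.

\begin{theorem}[Quastel and Valk\'o]\label{thm}
Under the three hypotheses above, the following bounds hold for all sufficiently small $\lambda>0$.

\noindent\underline{Dimension $d=1$}
\begin{enumerate}
\item[(a)] If $j''(\rho)\ne0$, then $c\lambda^{-1/4}\le\hat D_{11}(\lambda)\le C\lambda^{-1/2}$.
\item[(b)] If $j''(\rho)=0$ and $j'''(\rho)\ne0$, then
$c\log\log\lambda^{-1}\le\hat D_{11}(\lambda)\le C\log\lambda^{-1}$.
\item[(c)] If $j''(\rho)=j'''(\rho)=0$, then $\hat D_{11}(\lambda)\le C$.
\end{enumerate}
\underline{Dimension $d=2$}
\begin{enumerate}
\item[(a)] If $j_i''(\rho)\ne0$, then
$c(\log\lambda^{-1})^{1/2}\le\hat D_{ii}(\lambda)\le C\log\lambda^{-1}$.
\item[(b)] If $j_i''(\rho)=0$, then $\hat D_{ii}(\lambda)\le C$.
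\end{enumerate}
\underline{Dimension $d\ge3$}

For every $i$, $\hat D_{ii}(\lambda)\le C$.
\end{theorem}

\begin{remark}
Several ingredients come from earlier work. From \cite{QV} we keep the orthonormal expansion modulo
translations, its relation \eqref{am} to the derivatives of $j$, the comparison of Dirichlet forms, and the use
of test functions of degree two or three that are constant on small sets. Our proof of the upper bounds is
theirs in substance. Test functions of degree two, and the idea of extending coefficients to the diagonals, go
back to \cite{LQSY}; see \cite{Doy} for related bounds based on quadratic charges. Lemma~\ref{l:res} is the
classical estimate for the resistance of a box \cite[Chapter~2]{LP}. We use it much as Jara and Menezes
\cite{JM} use their flow lemma, in an argument descended from the second order Boltzmann--Gibbs principle of
\cite{GJ}. Summation over disjoint cutsets is due to Nash-Williams \cite{NW}. The contribution of this article
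is that Lemmas~\ref{l:flux} and~\ref{l:cut} can replace the analysis of the antisymmetric part of the generator.
\end{remark}

We now introduce the objects used in the proof. For finite $A\subset\Z^d$ let
$\heta_A=\prod_{x\in A}\heta_x$, where $\heta_x=\chi^{-1/2}(\eta_x-\rho)$. These functions are orthonormal. For
a local function $g=\sum_Ag_A\heta_A$ put $a_m(g)=\sum_{|A|=m}g_A$. Then
\begin{equation}\label{am}
E_{\rho+s\sqrt\chi}\,g=\sum_ma_m(g)s^m .
\end{equation}
In particular, all the $a_m(g)$ vanish if $g$ has mean zero at every density. Fix the direction $i$ and set
\begin{gather*}
W=\sum_yy_iJ_y,\qquad W^*=\sum_yy_iJ_y^*,\qquad w=W-j_i(\rho)-j_i'(\rho)(\eta_0-\rho),\\
\bar J_y=\chi^{-1/2}(J_y^*-EJ_y^*).
\end{gather*}
By \eqref{am}, $a_0(w)=a_1(w)=0$, and for $m\ge1$
\begin{equation}\label{der}
a_m(W)=a_m(W^*)=\frac{\chi^{m/2}}{m!}\,j_i^{(m)}(\rho),\qquad
\sum_yy\,a_m(\bar J_y)=\frac{\chi^{(m-1)/2}}{m!}\,j^{(m)}(\rho).
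\end{equation}
Let $n$ be the least $m\ge2$ with $j_i^{(m)}(\rho)\ne0$, and let $n=\infty$ if there is none.

We treat the resolvent of $w$ as a linear functional on local functions,
\[
u(f)=\int_0^\infty e^{-\lambda t}\lla e^{tL}w,f\rra\,dt,\qquad u_A=u(\heta_A).
\]
It is translation invariant. Lemma~\ref{l:GK} in the Appendix gives the resolvent equation and the Green--Kubo
formula in the form
\begin{gather}
u(\lambda f-L^*f)=\lla w,f\rra,\qquad u_A=0\ \text{ if }|A|\le1,\label{res}\\
\hat D_{ii}(\lambda)=C_0+2\chi^{-1}u(W^*),\label{GK}
\end{gather}
where $C_0$ does not depend on $\lambda$.

Call the translation class $[A]$ of a nonempty finite set its \emph{shape}. Write $A'\sim A$ if $A'$ arises from
$A$ by moving one point to a vacant neighbouring site. The quantity we shall estimate is the \emph{energy}
\[
\cE=\sum_{[A]}\gamma(A),\qquad \gamma(A)=\lambda u_A^2+\sum_{A'\sim A}(u_{A'}-u_A)^2 .
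\]

\section{Key tools and proofs of the main results}

\subsection{Estimates on the Dirichlet form}

\begin{lemma}\label{l:energy}
$\cE\le Cu(W)$. In particular $\cE$ is finite.
\end{lemma}

\begin{proof}
On the torus $(\Z/N\Z)^d$ let $v=(\lambda-L)^{-1}\sum_x\tau_xw$. By Lemma~\ref{l:GK}, $E[vf]\to u(f)$ as
$N\to\infty$, for each local $f$. Since $v$ is translation invariant,
\[
N^dE[vw]=E[v(\lambda-L)v]
=\lambda E[v^2]+\frac18\sum_{x,y}E\big[\tau_x(r_y+\tau_yr_{-y})\,(\nabla_{x,x+y}v)^2\big].
\]
By coercivity, a nearest neighbour exchange is a composition of boundedly many exchanges whose weights in this
sum are bounded below. Every exchange preserves the measure. The last term is therefore at least
$c\sum_{x,k}E(\nabla_{x,x+e_k}v)^2$. Parseval's identity, with $v_A=E[v\heta_A]$, now gives
\[
E[vw]\ge cN^{-d}\sum_A\Big(\lambda v_A^2+\sum_{A'\sim A}(v_{A'}-v_A)^2\Big).
\]
Fix finitely many shapes. For large $N$ they give disjoint families of $N^d$ subsets of the torus each. Keep
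only these terms and let $N\to\infty$. The choice of shapes was arbitrary and $u(w)=u(W)$, so the lemma follows.
\end{proof}

For $\ell\ge3$ let $G_1(\ell)=\ell$, $G_2(\ell)=\log\ell$, and $G_k(\ell)=1$ for $3\le k\le\infty$. This is
nonincreasing in $k$.

\begin{lemma}[Resistance of a box]\label{l:res}
If $V$ is a function on $\{0,\dots,\ell\}^k$ and $p,q$ are points of this box, then
\[
(V(p)-V(q))^2\le C_kG_k(\ell)\sum_{|x-x'|=1}(V(x)-V(x'))^2 .
\]
\end{lemma}

\begin{proof}
The graph Laplacian of the box has the eigenfunctions
$\prod_{s=1}^k\cos\big(\pi\omega_s(x_s+\frac12)/(\ell+1)\big)$, $\omega\in\{0,\dots,\ell\}^k$, with eigenvalues
at least $c|\omega|^2/\ell^2$. After normalization they are bounded by $C_k\ell^{-k/2}$. Expand $V$ in this
basis and apply the Cauchy--Schwarz inequality. The resulting constant is
$C_k\ell^{2-k}\sum_{\omega\ne0}|\omega|^{-2}$, which is of order $G_k(\ell)$.
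\end{proof}

\subsection{Removal of the hard core}

To use Lemma~\ref{l:res} we must allow points to coincide. Given $\bx=(x_1,\dots,x_m)\in(\Z^d)^m$, take its
entries in lexicographic order, and place each $x_s$ at the first site among $x_s,x_s+e_1,x_s+2e_1,\dots$ that
is still free. This produces an $m$-point set $A(\bx)$. Define
\[
U(\bx)=u_{A(\bx)},\qquad
\eps(\bx)=\Big(\lambda U(\bx)^2+\max_{\bx'-\bx\in\Lambda^m}\big(U(\bx')-U(\bx)\big)^2\Big)^{1/2}.
\]
Both functions are symmetric in the entries and translation invariant. If the entries are distinct, then
$U(\bx)=u_{\{x_1,\dots,x_m\}}$. We only need $m\le|\Lambda|+2$, so constants may be taken independent of $m$.

\begin{lemma}\label{l:hard}
$\displaystyle\sum_{\bx\in(\Z^d)^m:\ x_1=0}\eps(\bx)^2\le C\cE$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the cubes of radius $K+m$ centred at the entries of $\bx$. Let $\mathcal A(\bx)$
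consist of the subsets of $\Omega$ that have as many points as $A(\bx)$ in each connected component of
$\Omega$. This family has boundedly many members, and it is connected under $\sim$. It contains $A(\bx')$
whenever $\bx'-\bx\in\Lambda^m$, because the placement moves each entry by less than $m$. Hence
\[
\eps(\bx)^2\le C\sum_{A\in\mathcal A(\bx)}\gamma(A).
\]
If $A\in\mathcal A(\bx)$, then every entry of $\bx$ is within a bounded distance of $A$. So each shape occurs on
the right for only boundedly many $\bx$ with $x_1=0$.
\end{proof}

We record two consequences. In an argument of $U$ or $\eps$, the symbol $x^m$ stands for $m$ copies of $x$.

First, a local function can be collapsed to a point. Let $g$ be one of $W-EW$, $W^*-EW^*$ and $\bar J_y$; these
have mean zero and depend only on the sites of $\Lambda$. Let $\bz$ be a list of $p\le2$ sites. Let $B$ be a
$p$-point set disjoint from $\Lambda$, obtained by adding an element of $\Lambda$ to each entry of $\bz$. For
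$A\subset\Lambda$ with $|A|=m$, the definition of $\eps$ gives $|u_{A\cup B}-U(0^m,\bz)|\le\eps(0^m,\bz)$.
Therefore
\begin{equation}\label{collapse}
u(g\,\heta_B)=\sum_{m=1}^{|\Lambda|}\Big(a_m(g)\,U(0^m,\bz)+O\big(\eps(0^m,\bz)\big)\Big).
\end{equation}

Second, put $R=\lceil\lambda^{-1/2}\rceil$. For $m\ge2$ we have
\begin{equation}\label{spread}
U(0^m)^2+\sum_{z\in\Z^d}U(0^m,z)^2\le C\,G_{(m-1)d}(R)\,\cE .
\end{equation}
To see this, let $k=(m-1)d$ and apply Lemma~\ref{l:res} to $V(\bx)=U(0,\bx,z)$ on $\{0,\dots,R\}^k$. Average the
inequality $V(0)^2\le2(V(0)-V(q))^2+2V(q)^2$ over $q$, and use $R^{-k}\le\lambda G_k(R)$. This gives
\[
U(0^m,z)^2\le CG_k(R)\sum_{\bx}\eps(0,\bx,z)^2 .
\]
Now sum over $z$ and use Lemma~\ref{l:hard}. The same argument without $z$ bounds $U(0^m)^2$.

\subsection{Reduction of the generator to a flux}

The next lemma is the only computation with the generator that we make for the test functions.

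\begin{lemma}[Flux identity]\label{l:flux}
Suppose $n\in\{2,3\}$. Let $\phi$ be a function on $n$-point sets that is invariant under translations and under
$A\mapsto-A$, vanishes on all but finitely many shapes, and equals $1$ on subsets of $\Lambda$. Put
\[
Q_y=\sum_{\substack{|B|=n-1\\ 0,y\notin B}}\big(\phi(B\cup\{y\})-\phi(B\cup\{0\})\big)\heta_B,
\qquad \Phi=\sum_y\bar J_yQ_y .
\]
Then $a_m(\Phi)=0$ for every $m$, and
\begin{equation}\label{flux}
a_n(W)=\lambda\sum_{[A]}\phi(A)u_A+u(\Phi).
\end{equation}
\end{lemma}

\begin{proof}
Choose one set of each shape and let $f=\sum_{[A]}\phi(A)\heta_A$. Then
\[
\sum_x\nabla_{0,y}\tau_xf=\sum_A\phi(A)\nabla_{0,y}\heta_A=(\heta_0-\heta_y)Q_y,
\]
and $J_y^*(\heta_0-\heta_y)=-\chi^{-1/2}J_y^*$. So every translation invariant linear functional $\nu$ on local
functions satisfies
\[
\nu(L^*f)=-\chi^{-1/2}\sum_y\nu(J_y^*Q_y).
\]
The reflection $B\mapsto y-B$ changes the sign of the coefficient of $\heta_B$ in $Q_y$. On the other hand
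$y-B$ is a translate of $B$, because $|B|\le2$. Thus $\nu(Q_y)=0$, and we may subtract a constant from $J_y^*$
to obtain
\[
\nu(L^*f)=-\nu(\Phi).
\]
For $\nu=E_{\rho'}$ the left side vanishes, so $a_m(\Phi)=0$ by \eqref{am}. For $\nu=u$ we get \eqref{flux} from
\eqref{res}, since $\lla w,f\rra=\sum_{|A|=n}\phi(A)w_A=a_n(W)$.
\end{proof}

In one dimension we also need the part of the energy that sits at diameter $\ell$, namely
\[
\cE_\ell=\sum_{p=0}^{|\Lambda|}\ \sum_{\bx\in\{0,\dots,\ell\}^p}\eps(0,\bx,\ell)^2 .
\]
Different values of $\ell$ involve different tuples, so Lemma~\ref{l:hard} gives
\begin{equation}\label{slices}
\sum_{\ell\ge1}\cE_\ell\le C\cE .
\end{equation}
The following estimate is proved in Section~\ref{s:cut}.

\begin{lemma}[Cutset lemma]\label{l:cut}
Let $d=1$, $n=3$ and $\ell>2K$. Let $\Phi_\ell$ be the function $\Phi$ of Lemma~\ref{l:flux} for
$\phi(A)=\ind\{\max A-\min A\le\ell\}$. Then
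\[
u(\Phi_\ell)^2\le C\,\ell\log\ell\;\cE_\ell .
\]
\end{lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of the upper bounds]
By \eqref{der} and \eqref{collapse} with $B=\emptyset$, and because $U(0)=0$, both $u(W)$ and $u(W^*)$ equal
\begin{equation}\label{both}
\sum_{m\ge n}a_m(W)U(0^m)+O(\sqrt{\cE}).
\end{equation}
By \eqref{spread} they are therefore $O(\sqrt{G\cE})$, where $G=G_{(n-1)d}(R)$. Lemma~\ref{l:energy} gives
$\cE\le CG$, and then \eqref{GK} gives $\hat D_{ii}(\lambda)\le CG$. Finally, $G$ is of order $\lambda^{-1/2}$
if $(d,n)=(1,2)$, of order $\log\lambda^{-1}$ if $(d,n)=(1,3)$ or $(2,2)$, and equal to $1$ otherwise.
\end{proof}

Formula \eqref{both} also shows that $u(W^*)=u(W)+O(\sqrt\cE)$. With Lemma~\ref{l:energy} and \eqref{GK} this
yields
\[
\hat D_{ii}(\lambda)\ge c\,\cE-C .
\]
It is therefore enough to prove the lower bounds with $\cE$ in place of $\hat D_{ii}(\lambda)$.

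\begin{proof}[Proof of the lower bounds in $d=1,2$ when $j_i''(\rho)\ne0$]
Let $\varphi:\Z^d\to\R$ be even, finitely supported, and equal to $1$ on $\Lambda-\Lambda$. Apply
Lemma~\ref{l:flux} with $\phi(\{x,z\})=\varphi(z-x)$. Then
\[
Q_y=\sum_z\delta_y\varphi(z)\,\heta_z,\qquad \delta_y\varphi(z)=\varphi(z-y)-\varphi(z),
\]
and $\delta_y\varphi$ vanishes on $\Lambda$. Let $\|\cdot\|$ be the norm of $\ell^2(\Z^d)$, and write
$\|\delta\varphi\|=\max_y\|\delta_y\varphi\|$. By \eqref{collapse}, the Cauchy--Schwarz inequality and
Lemma~\ref{l:hard},
\[
u(\Phi)=\sum_{m=1}^{|\Lambda|}\sum_z\psi_m(z)U(0^m,z)+O\big(\|\delta\varphi\|\sqrt\cE\big),
\qquad \psi_m=\sum_ya_m(\bar J_y)\,\delta_y\varphi .
\]
The term $m=1$ can be absorbed in the error. Indeed, $U(0,\cdot)$ is even and $\delta_y\varphi$ changes sign
under $z\mapsto y-z$, so
\[
\sum_z\delta_y\varphi(z)U(0,z)=\frac12\sum_z\delta_y\varphi(z)\big(U(0,z)-U(0,z-y)\big)
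=O\big(\|\delta\varphi\|\sqrt\cE\big).
\]
For the terms $m\ge2$ we use \eqref{spread}. The first term on the right of \eqref{flux} is at most
$\|\varphi\|\sqrt{\lambda\cE}$ in absolute value. Since $a_2(W)\ne0$, we conclude that
\begin{equation}\label{cap}
c\le\cE\,\Big(\lambda\|\varphi\|^2+G_d(R)\|\psi_2\|^2+G_{2d}(R)\|\delta\varphi\|^2\Big),
\end{equation}
with $c$ independent of $\varphi$. To choose $\varphi$, fix a smooth function $\theta:\R\to[0,1]$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$.

\underline{$d=1$.} Take $\varphi(z)=\theta(\lambda^{3/4}|z|)$. Then $\|\varphi\|^2\le C\lambda^{-3/4}$ and
$\|\psi_2\|^2+\|\delta\varphi\|^2\le C\lambda^{3/4}$. The bracket in \eqref{cap} is $O(\lambda^{1/4})$, so
$\cE\ge c\lambda^{-1/4}$.

\underline{$d=2$.} Put $T=\log\lambda^{-1}$. Let $z_\parallel$ and $z_\perp$ be the coordinates of $z\in\R^2$
along and across the nonzero vector $j''(\rho)$. Take
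\[
\varphi(z)=\theta\big(8T^{-1}\log|z|_*\big),\qquad |z|_*=\big(z_\parallel^2/T+z_\perp^2\big)^{1/2},
\]
with $\varphi(0)=1$. This function equals $1$ for $|z|_*\le\lambda^{-1/8}$ and $0$ for
$|z|_*\ge\lambda^{-1/4}$. Its derivatives on $\R^2$ satisfy
\[
|\nabla\varphi|\le\frac{C}{T|z|_*},\qquad
|\partial_\parallel\varphi|\le\frac{C}{T^{3/2}|z|_*},\qquad
|\nabla^2\varphi|\le\frac{C}{T|z|_*^2}.
\]
For small $\lambda$, each $\delta_y\varphi$ is supported in the annulus
$\frac12\lambda^{-1/8}\le|z|_*\le2\lambda^{-1/4}$. There, Taylor's formula and \eqref{der} give
\[
\delta_y\varphi=O\Big(\frac1{T|z|_*}\Big),\qquad
\psi_2=-\frac{\sqrt\chi}2\,j''(\rho)\cdot\nabla\varphi+O\Big(\frac1{T|z|_*^2}\Big)
=O\Big(\frac1{T^{3/2}|z|_*}\Big).
\]
For $s\ge1$ there are at most $C\sqrt T s^2$ lattice points with $|z|_*\le s$. The annulus consists of $O(T)$
dyadic shells, so the sum of $|z|_*^{-2}$ over it is $O(T^{3/2})$. Hence
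\[
\lambda\|\varphi\|^2\le C\sqrt{\lambda T},\qquad \|\psi_2\|^2\le CT^{-3/2},\qquad
\|\delta\varphi\|^2\le CT^{-1/2}.
\]
As $G_2(R)\le T$ and $G_4(R)=1$, the bracket in \eqref{cap} is $O(T^{-1/2})$. Thus $\cE\ge c\sqrt T$.
\end{proof}

\begin{proof}[Proof of the lower bound in $d=1$ when $j''(\rho)=0$, $j'''(\rho)\ne0$]
Let $\ell>2K$ and take $\phi$ as in Lemma~\ref{l:cut}. At most $\ell^2$ three-point shapes have diameter
at most $\ell$, so the first term on the right of \eqref{flux} is at most $\ell\sqrt{\lambda\cE}$ in absolute
value. Since $a_3(W)\ne0$, Lemma~\ref{l:cut} gives
\[
c\le\lambda\ell^2\,\cE+\ell\log\ell\;\cE_\ell .
\]
Divide by $\ell\log\ell$ and sum over $2K<\ell\le R$. By \eqref{slices},
\[
c\sum_{2K<\ell\le R}\frac1{\ell\log\ell}\le\lambda R^2\cE+\sum_\ell\cE_\ell\le C\cE .
\]
The left side is of order $\log\log\lambda^{-1}$.
\end{proof}

\section{Proof of the cutset lemma}\label{s:cut}

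We shall see that $u(\Phi_\ell)$ is a sum of differences of $U$ between tuples with the same end points $0$ and
$\ell$, up to small errors. Such differences can be estimated by moving only the interior points.

We begin by computing $Q_y$. Put $s_y(k)=\ind\{k\le y\}-\ind\{k\le0\}$. Then $\sum_ks_y(k)=y$, and
$s_y(k)\ne0$ implies that $k$ and $k-1$ lie in $\Lambda$. Let $B=\{p,q\}$ with $p<q$. If $q-p>\ell$, then $B$
does not contribute to $Q_y$. Otherwise, for $x\notin B$,
\[
\phi(B\cup\{x\})=\ind\{q-\ell\le x\}-\ind\{p+\ell+1\le x\}.
\]
So if $0,y\notin B$, the coefficient of $\heta_B$ in $Q_y$ is $s_y(q-\ell)-s_y(p+\ell+1)$. Write
$(p,q)=(b,\ell+k)$ in the first of these terms and $(p,q)=(k-1-\ell,b-\ell)$ in the second. Multiply by
$\bar J_y$, and translate the products of the second kind by $\ell$. This turns $\Phi_\ell$ into
\begin{equation}\label{Psi}
\Psi=\sum_{y,k}s_y(k)\sum_{b=k}^{k+\ell-1}
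\Big(\bar J_y\,\heta_b\,\heta_{\ell+k}-\heta_{k-1}\,\heta_b\,\tau_\ell\bar J_y\Big),
\end{equation}
where the first product is omitted if $b\in\{0,y\}$, and the second if $b\in\{\ell,\ell+y\}$. Translations
change neither $u$ nor $a_m$. Thus $u(\Psi)=u(\Phi_\ell)$, and $a_m(\Psi)=0$ for all $m$ by Lemma~\ref{l:flux}.
Split $\Psi=\Psi_0+h$, where $\Psi_0$ contains the terms with $K<b<\ell-K$.

\medskip
\noindent\textbf{Interior terms.} Let
\[
\Delta_m(b)=U(0^m,b,\ell)-U(0,b,\ell^m).
\]
Apply \eqref{collapse} to the first product in \eqref{Psi}, and its translate by $\ell$ to the second. The
errors are bounded by multiples of $\eps(0^m,b,\ell)$ and $\eps(0,b,\ell^m)$, with $1\le m\le|\Lambda|$. Their
sum over $b$ is $O(\sqrt{\ell\,\cE_\ell})$. Using $\sum_ks_y(k)=y$ and \eqref{der}, we obtain
\[
u(\Psi_0)=\sum_{m=1}^{|\Lambda|}\frac{\chi^{(m-1)/2}}{m!}\,j^{(m)}(\rho)\sum_{K<b<\ell-K}\Delta_m(b)
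+O\big(\sqrt{\ell\,\cE_\ell}\big).
\]
The term $m=1$ vanishes because $\Delta_1(b)=0$. The term $m=2$ vanishes because $j''(\rho)=0$. For $m\ge3$,
$\Delta_m(b)$ is the difference between the values of $\bx\mapsto U(0,\bx,b,\ell)$ at two opposite corners of
$\{0,\dots,\ell\}^{m-1}$. This box has dimension at least two, so Lemma~\ref{l:res} gives
\[
\sum_b\Delta_m(b)^2\le C\log\ell\ \sum_b\sum_{\bx\in\{0,\dots,\ell\}^{m-1}}\eps(0,\bx,b,\ell)^2
\le C\log\ell\;\cE_\ell .
\]
By the Cauchy--Schwarz inequality in $b$, $u(\Psi_0)^2\le C\ell\log\ell\;\cE_\ell$.

\medskip
\noindent\textbf{End terms.} These need not be computed. For $K<b<\ell-K$, each of the two products in
\eqref{Psi} has three independent factors, so the two products have equal means at every density. Thus
$a_m(\Psi_0)=0$, and consequently
\begin{equation}\label{neutral}
a_m(h)=0\qquad\text{for all }m .
\end{equation}
The terms of $h$ have $b\in\Lambda\cup(\ell+\Lambda)$. There are boundedly many of them, so
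$h=\sum_Ah_A\heta_A$ with $\sum_A|h_A|\le C$.

Every set $A$ occurring here lies in $\Lambda\cup(\ell+\Lambda)$ and has at most $|\Lambda|+2$ points. Moreover,
it is either a singleton or meets both of these intervals. To check this, consider
$\bar J_y\heta_b\heta_{\ell+k}$. If $b\in\Lambda$, it produces sets $A'\cup\{\ell+k\}$ with $A'\subset\Lambda$.
If $b\in\ell+\Lambda$, it produces sets $A'\cup\{b,\ell+k\}$ with $\emptyset\ne A'\subset\Lambda$, because
$b\ne\ell+k$ and $E\bar J_y=0$. The other product is treated in the same way, with the two intervals exchanged.

For singletons $u_A=0$. If $|A|=m\ge2$, round each point of $A$ to $0$ or $\ell$. This gives
$\bx\in\{0,\ell\}^{m-2}$ with $|u_A-U(0,\bx,\ell)|\le\eps(0,\bx,\ell)$. When $m\ge3$, move the $m-2$ interior
points to $0$ by Lemma~\ref{l:res}, using only $G_{m-2}(\ell)\le\ell$. In all cases
\[
u_A=U(0^{m-1},\ell)+O\big(\sqrt{\ell\,\cE_\ell}\big).
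\]
The main term depends on $A$ only through $m$, so it cancels in $u(h)=\sum_Ah_Au_A$ by \eqref{neutral}. Hence
$u(h)^2\le C\ell\,\cE_\ell$, and Lemma~\ref{l:cut} is proved. \qed

\section{Appendix: Green--Kubo formula}

The facts in this section are standard. We include proofs to keep the article self-contained.

\begin{lemma}\label{l:GK}
The Bernoulli measures are invariant, and $E_{\rho'}[gLf]=E_{\rho'}[fL^*g]$ for local $f$ and $g$. If
$v_N=(\lambda-L)^{-1}\sum_x\tau_xw$ on $(\Z/N\Z)^d$, then $E[v_Nf]\to u(f)$ for every local $f$. Finally,
\eqref{res} and \eqref{GK} hold.
\end{lemma}

\begin{proof}
On a large torus, the changes of variables $\eta\mapsto\eta^{x,x+y}$ give
\[
E_{\rho'}[gLf]-E_{\rho'}[fL^*g]=E_{\rho'}\Big[fg\sum_{x,y}\tau_x(J_y^*-J_y)\Big].
\]
Since $J_y^*-J_y=r_y(\eta_y-\eta_0)$, the sum vanishes by the divergence condition. This identifies the adjoint
on the torus, and $g=1$ gives invariance there.

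To pass to $\Z^d$, construct all the processes from Poisson clocks; see \cite{Lig} for existence and uniqueness.
Trace the dependence of a local function $g$ backwards from time $t$. Each ring extends it by a bounded
distance, and a chain of $k$ successive rings has probability at most $C_g(Ct)^k/k!$. So for $t\le t_0$, the
function $e^{tL}g$ is uniformly within $C_{g,t_0}e^{-r}$ of a function of the sites in $[-r,r]^d$. The same
function serves for $\Z^d$ and for all tori with $N>4r$. It follows that $\la e^{tL}\tau_xg;f\ra$ decays
exponentially in $x$, uniformly in $N$ and in $t\le t_0$, and that its value on the torus converges to its value
on $\Z^d$. Invariance and the adjoint relation carry over to $\Z^d$. So do the identities
\begin{equation}\label{dt}
\partial_t\la e^{tL}g;f\ra=\la e^{tL}Lg;f\ra=\la e^{tL}g;L^*f\ra,
\end{equation}
as one sees from their integrated form. Furthermore,
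\[
\lla e^{tL}g,f\rra=\lim_{N\to\infty}N^{-d}\Big\la e^{tL}\sum_x\tau_xg\,;\sum_x\tau_xf\Big\ra,
\]
where the expression under the limit is computed on the torus. By the Cauchy--Schwarz inequality it is bounded
uniformly in $N$ and $t\ge0$. Hence $u$ is well defined, and $E[v_Nf]\to u(f)$ by dominated convergence.

Letting $N\to\infty$ in $E[v_N(\lambda-L^*)f]=\sum_xE[f\,\tau_xw]$ proves the first part of \eqref{res}. Next,
\begin{equation}\label{cons}
L\eta_x=\sum_y(\tau_{x-y}J_y-\tau_xJ_y),\qquad L^*\eta_0=\sum_y(J_y^*-\tau_{-y}J_y^*).
\end{equation}
Thus $u(L^*\heta_0)=0$, and so $\lambda u(\heta_0)=\lla w,\heta_0\rra=a_1(w)=0$. As $u(1)=0$ by definition,
\eqref{res} follows.

It remains to prove \eqref{GK}. By \eqref{dt} and \eqref{cons}, $\lla e^{tL}g,\eta_0\rra$ and
$\lla e^{tL}\eta_0,g\rra$ do not depend on $t$. By \eqref{am}, both equal $\chi\,\partial_\rho E_\rho g$. In
particular $\sum_xS(x,t)=1$. Now use \eqref{cons} and sum by parts, once in
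$\chi\partial_tS=\la e^{tL}L\eta_x;\eta_0\ra$ and twice in $\chi\partial_t^2S=\la e^{tL}L\eta_x;L^*\eta_0\ra$.
The result is
\begin{align*}
\partial_t\sum_xx_iS(x,t)&=\chi^{-1}\lla e^{tL}W,\eta_0\rra=j_i'(\rho),\\
\partial_t^2\sum_xx_i^2S(x,t)&=2\chi^{-1}\lla e^{tL}W,W^*\rra .
\end{align*}
Therefore $M(t)=\sum_x(x_i-j_i'(\rho)t)^2S(x,t)$ satisfies $M(0)=0$ and
\[
M''(t)=2\chi^{-1}\lla e^{tL}W,W^*\rra-2j_i'(\rho)^2=2\chi^{-1}\lla e^{tL}w,W^*\rra .
\]
This is bounded in $t$. Two integrations by parts in the definition of $\hat D_{ii}(\lambda)$ give \eqref{GK},
with $C_0=M'(0)$.
\end{proof}

\end{document}
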